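\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vA}{\varphi}

\begin{document}

\title[Large solutions of the Chern--Simons--Dirac equations]{Global regularity for large solutions of the Chern--Simons--Dirac equations: the equivariant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern--Simons--Dirac system in $2+1$ dimensions is critical for the conserved charge and has no coercive energy. We prove that equivariant $H^1$ solutions of arbitrary size are global, for every mass, when the magnetic flux has the same sign as the angular momentum. For the opposite sign, where solitons exist, the same holds under an explicit bound on the charge. In the massless case these solutions stay bounded in $H^1$ and decay locally. The proof combines a covariant version of a virial identity of Herr, Maul\'en and Mu\~noz with a Liouville theorem for solutions that do not radiate.
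\end{abstract}
\maketitle

\section{Introduction}

The Chern--Simons--Dirac system models relativistic fermions in the plane that carry a magnetic flux proportional to their charge \cite{LB,CKP}. For a spinor $\psi=(\psi_1,\psi_2):\R^{1+2}\to\C^2$ and a real potential $A=(A_0,A_1,A_2)$, it reads
\begin{equation}\label{CSD}
\begin{gathered}
iD_0\psi=-i(\sigma_1D_1+\sigma_2D_2)\psi+m\sigma_3\psi,\\
F_{12}=cJ^0,\qquad F_{20}=cJ^1,\qquad F_{01}=cJ^2 .
\end{gathered}
\end{equation}
Here $D_\mu=\pa_\mu+iA_\mu$, $F_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu$, the $\sigma_j$ are the Pauli matrices, $J^0=|\psi|^2$ and $J^j=\psi^\dagger\sigma_j\psi$. The mass $m$ is real, and the coupling constant is normalized to $c=\pm1$. We work in the Coulomb gauge,
\begin{equation}\label{gauge}
(A_1,A_2)=c(-\pa_2,\pa_1)\Delta^{-1}J^0,\qquad A_0=-c\Delta^{-1}(\pa_1J^2-\pa_2J^1).
\end{equation}
The flow conserves the charge
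\[
Q=\frac1{2\pi}\int_{\R^2}|\psi|^2\,dx .
\]

A basic question is whether large smooth solutions stay smooth. Two features make it difficult. First, for $m=0$ the scaling $\psi\mapsto\lambda\psi(\lambda t,\lambda x)$ preserves both the equations and $Q$, so the problem is charge critical. Second, the energy has no sign, so it gives no control of derivatives. In this paper we answer the question for equivariant solutions with the defocusing sign.

\subsection{Earlier work and the equivariant model}

Local well-posedness of \eqref{CSD} in $H^s$ for $s>1/4$ is due to Huh and Oh \cite{HO} in the Lorenz gauge and to Bournaveas, Candy and Machihara \cite{BCM2} in the Coulomb gauge; see also \cite{Ok}. Chae and Oh \cite{CO} proved global existence and decay in the massive case for small, smooth and localized data. For large data, global results are known for the reduction to $1+1$ dimensions \cite{BCM1}. We know of no global existence theorem for general large data in $2+1$ dimensions, with or without symmetry.

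The planar Dirac--Klein--Gordon and Maxwell--Dirac systems are globally well posed for large data \cite{GP,DS}, but they are charge subcritical. Candy \cite{Candy} treated the charge critical Thirring model on the line, and large solutions of the cubic Dirac equation are studied in \cite{CHN}. For the nonrelativistic analogue of \eqref{CSD}, Liu and Smith \cite{LS} obtained a large data theory in the equivariant class. Their argument uses positivity of the energy, which is not available here.

We call $\psi$ \emph{equivariant with vorticity} $S\in\mathbb Z$ if, in polar coordinates,
\begin{equation}\label{ansatz}
\psi(t,x)=\frac1{\sqrt r}\begin{pmatrix}u_1(t,r)e^{iS\theta}\\-u_2(t,r)e^{i(S+1)\theta}\end{pmatrix}.
\end{equation}
With $V=A_0$ and $D_t=\pa_t+iV$, the system becomes (see Appendix \ref{app})
\begin{equation}\label{rad}
\begin{gathered}
D_tu_1=\Big(\pa_r+\frac\ka r\Big)u_2-imu_1,\qquad D_tu_2=\Big(\pa_r-\frac\ka r\Big)u_1+imu_2,\\
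\ka=S+\frac12+c\int_0^r|u|^2ds,\qquad V=-2c\int_r^\infty\Im(\overline{u_1}u_2)\frac{ds}s .
\end{gathered}
\end{equation}
Thus $\ka$ is the angular momentum $S+\frac12$ corrected by the enclosed flux. It moves monotonically from $S+\frac12$ at $r=0$ to $S+\frac12+cQ$ at infinity. The substitution $(u_1,u_2,S,m,c)\mapsto(u_2,u_1,-S-1,-m,-c)$ preserves \eqref{rad}, so we may assume $S\ge0$. Then $c=1$ is the defocusing sign.

\subsection{Main results}

\begin{thm}\label{T1}
Let $m\in\R$, and let $\psi_0\in H^1(\R^2;\C^2)$ be equivariant with vorticity $S\geq0$. Assume one of the following:
\begin{enumerate}
\item[$(H_1)$] $c=1$, with no restriction on the size of $\psi_0$;
\item[$(H_2)$] $c=-1$ and $Q<S+\frac12$.
\end{enumerate}
Then \eqref{CSD}--\eqref{gauge} has a unique global solution $\psi\in C(\R;H^1)$ with $\psi(0)=\psi_0$. If $\psi_0\in H^j$ for an integer $j\ge2$, then $\psi\in C(\R;H^j)$.
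\end{thm}

For zero mass we also control the solution for large times.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, let $m=0$. Then
\[
\sup_{t\in\R}\|\psi(t)\|_{H^1}<\infty,\qquad \int_\R\int_{\R^2}\frac{|\psi_2|^2}{|x|^3}\,dx\,dt<\infty ,
\]
and, for all $R>0$ and $2<p<\infty$,
\[
\lim_{t\to\pm\infty}\big(\|\psi(t)\|_{L^2(B(0,R))}+\|\psi(t)\|_{L^p(\R^2)}\big)=0 .
\]
In particular, this class contains no nonzero standing wave or breather.
\end{thm}

Some bound on $Q$ is necessary in Theorem \ref{T2} when $c=-1$. Indeed, the Jackiw--Pi profile \cite{JP,CKP}
\[
\psi_1=e^{-imt}\,\frac{(2S+2)\,r^S}{1+r^{2S+2}}\,e^{iS\theta},\qquad\psi_2=0,
\]
is then a solution, and it has $Q=2S+2$.

\begin{rem}
We do not claim that $(H_2)$ is optimal. The range $S+\frac12\le Q<2S+2$ for $c=-1$ is not covered, and neither are data without symmetry.
\end{rem}

\subsection{Comparison with power nonlinearities}

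Herr, Maul\'en and Mu\~noz \cite{HMM1,HMM2} introduced virial functionals that pair the radial derivative of one spinor component with the Dirac operator applied to the other. In two dimensions, the time derivative of such a functional contains a term with coefficient $4K^2-1$, where $K$ is the vorticity of the component \cite{HMM2}. For $S\neq0,-1$ this gives local decay of solutions with power nonlinearities, provided they are assumed to be global and uniformly small.

We use the same mechanism to prove regularity, and we make no assumption on the solution at later times. In \eqref{rad} the effective vorticity of $\psi_2$ is $K=\ka+\frac12$, and
\[
4K^2-1=4\ka(\ka+1).
\]
Hypotheses $(H_1)$ and $(H_2)$ say exactly that $\ka$ has a positive lower bound. We need the identity for $\psi_2$ only, which is why $S=0$ is allowed.

\subsection{Method of proof}

We split $u$ into an outgoing part $v_+$ and an incoming part $v_-$. Charge conservation bounds each of them by a radiation field in $L^2$ plus a term $Z_\pm=O(r^{-1/2})$. The proof then has three steps.

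First, we use $\ka$ itself as a weight in the virial functional. This choice is in the spirit of Bony's interaction functional \cite{Bony} and Alinhac's ghost weight \cite{Al}. It shows that the $H^1$ norm stays bounded as long as $\sqrt rZ_-$ is small near the axis, however large the charge is.

Second, we show that $\sqrt rZ_-$ tends to zero in the self-similar region. If it is not small near the axis, a rescaling therefore produces a solution that exists for all times and does not radiate. This scheme follows the analysis of wave maps with symmetry \cite{CT,St}.

Third, we prove that the limit is static, and then that it vanishes. The idea of classifying nonradiative solutions from spatial infinity comes from Duyckaerts, Kenig and Merle \cite{DKM}. We implement it by showing that a time derivative of high order vanishes.

\subsection*{Organization of this paper}
Section \ref{S2} contains the preliminaries and the virial estimate. Section \ref{S3} treats the self-similar region, and Section \ref{S4} proves the Liouville theorem. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}. Two computations are left to the appendix.

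\section{Virial identities}\label{S2}

\subsection{Preliminaries}

The map $(u_1,u_2)(t)\mapsto(-\overline{u_1},\overline{u_2})(-t)$ preserves \eqref{rad}, so we consider only $t\geq0$. We write $\|\cdot\|$ for the norm of $L^2((0,\infty),dr)$. Integrals in $r$ are over $(0,\infty)$ unless stated otherwise.

\begin{lem}\label{LWP}
For $\psi_0\in H^1$ there is a unique maximal solution $\psi\in C([0,T);H^1)$. If $T<\infty$, then $\|\psi(t)\|_{H^1}\to\infty$ as $t\to T$. On compact subintervals of $[0,T)$ the solution depends continuously on $\psi_0$. The flow preserves the charge, equivariance and $H^j$ regularity.
\end{lem}

\begin{proof}
Each $A_\mu$ in \eqref{gauge} has the form $\nabla\Delta^{-1}J$. Hence $\|A\|_{L^\infty}\lesssim\|J\|_{L^1}+\|J\|_{L^4}$ and $\|\nabla^jA\|_{L^4}\lesssim\|\nabla^{j-1}J\|_{L^4}$ for $j\geq1$. By the product rule and Sobolev embedding, $\psi\mapsto A\psi$ is a bounded cubic map on $H^j$ for $j\ge1$, and
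\[
\|A\psi\|_{H^j}\lesssim\|\psi\|_{H^1}^2\|\psi\|_{H^j}.
\]
The contraction principle and Gronwall's lemma give the local theory, and uniqueness gives equivariance. Since $A$ is real, $\pa_\mu J^\mu=0$. This yields charge conservation and, together with \eqref{gauge}, the field equations in \eqref{CSD}.
\end{proof}

Fix a maximal solution with data as in Theorem \ref{T1}. \emph{From now on, either $T<\infty$, or $T=\infty$ and $m=0$.} Let $[k_0,k_1]$ be the interval with endpoints $S+\frac12$ and $S+\frac12+cQ$. Then
\begin{equation}\label{range}
0<k_0\le\ka\le k_1,\qquad k_0\ge\tfrac12\ \text{ if }c=1,\qquad |V|\le Q/r .
\end{equation}
Strauss' inequality \cite{Str} gives $\|u\|_{L^\infty}\lesssim\|\psi\|_{H^1}$, so $u$, $\ka$ and $V$ are continuous for $r>0$.

Set $\pa_\pm=\pa_t\pm\pa_r$, $D_\pm=D_t\pm\pa_r$ and $v_\pm=(u_1\mp u_2)/\sqrt2$. Since $\pa_t|u|^2=2\pa_r\Re(\overline{u_1}u_2)$, the system \eqref{rad} gives
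\begin{equation}\label{null}
D_\pm v_\pm=\Big(\pm\frac\ka r-im\Big)v_\mp,\qquad
\pa_\pm\ka=\pm2c|v_\mp|^2,\qquad
\pa_rV=\frac{2c}r\Im(\overline{v_+}v_-).
\end{equation}
Call $s\mapsto(t\pm s,r+s)$ a \emph{ray}. By \eqref{null}, $c\ka$ is nondecreasing along rays, and therefore in every direction with $dr\geq|dt|$. More precisely,
\begin{equation}\label{flux}
\int_{s_1}^{s_2}|v_\mp(t\pm s,r+s)|^2ds=\frac c2\Big[\ka(t\pm s,r+s)\Big]_{s_1}^{s_2}\le\frac Q2 .
\end{equation}
Define
\[
Z_+(t,r)=k_1\int_0^{T-t}\frac{|v_-(t+s,r+s)|}{r+s}ds,\qquad
Z_-(t,r)=k_1\int_0^{t}\frac{|v_+(t-s,r+s)|}{r+s}ds .
\]
The quantity that will govern regularity is the continuous function
\[
N(t,r)=\sqrt r\,Z_-(t,r).
\]

\begin{lem}\label{rays}
Let $C_0=k_1\sqrt Q$ and $\mu=|m|\sqrt{TQ}$, with $\mu=0$ if $m=0$. There are nonnegative functions $f_\pm\in L^2(\R)$ such that
\begin{equation}\label{pt}
|v_\pm(t,r)|\le f_\pm(t\mp r)+Z_\pm(t,r)+\mu,\qquad \sqrt r\,Z_\pm\le C_0 .
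\end{equation}
Moreover, consider a segment of the ray defining $Z_\pm(t,r)$ on which the radius is at least $R$ and $\ka$ varies by at most $\eta$. Its contribution to $\sqrt rZ_\pm(t,r)$ is at most $k_1\sqrt{\eta r/R}$.
\end{lem}

\begin{proof}
The bounds on $Z_\pm$ follow from \eqref{flux} and the Cauchy--Schwarz inequality. Since $V$ is real, $\big|\pa_\pm|v_\pm|\big|\le(k_1/r+|m|)|v_\mp|$, which is integrable along the corresponding rays. We may therefore set
\[
f_-(\xi)=|v_-(0,\xi)|\quad(\xi>0),\qquad f_+(\xi)=\lim_{t\to T}|v_+(t,t-\xi)|\quad(\xi<T),
\]
and extend both functions by zero. By Fatou's lemma, $\int_\R f_\pm^2\le Q$. Integration along rays gives \eqref{pt}.
\end{proof}

\subsection{The virial functional}

The starting point is a closed equation for $u_2$, which is proved in Appendix \ref{app}.

\begin{claim}\label{Cl}
For smooth solutions,
\[
D_\mp D_\pm u_2+\frac{\ka(\ka+1)}{r^2}u_2=-\Big(m^2+\frac{2c}r\,\overline{v_\pm}\,v_\mp\Big)u_2 .
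\]
\end{claim}

Let $X_\pm=|D_\pm u_2|^2$ and $Y=\ka(\ka+1)|u_2|^2/r^2$. For positive constants $B_0$, $B_1$, $\Lambda$ to be chosen, set
\[
\vA_+=B_1\exp\Big(c\ka+\Lambda\int_{t+r}^\infty f_-^2\Big),\qquad\vA_-=\exp(-c\ka),
\]
\begin{equation}\label{E}
\E(t)=\int\Big(\vA_+(X_++Y)+\vA_-(X_-+Y)+B_0\frac{|v_+|^2|u_2|^2}r\Big)dr .
\end{equation}
Both weights are bounded above and below by positive constants. Note that $X_+-X_-=4\Re(\overline{D_tu_2}\,\pa_ru_2)$, where $D_tu_2$ is given by \eqref{rad}. So $\E$ contains a virial functional of the type used in \cite{HMM2}, with weight $\vA_+-\vA_-$.

\begin{lem}\label{coer}
There is a time-independent constant $C$ such that $\|\psi(t)\|_{H^1}^2\le C(1+\E(t))$.
\end{lem}

\begin{proof}
The functional controls $\|\pa_ru_2\|^2$, $\|u_2/r\|^2$ and $\|D_tu_2\|^2$. Hence it controls $\|\nabla\psi_2\|_{L^2}^2$. It also gives $\|g\|^2\le C(1+\E)$ for
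\[
g=(\pa_r-\ka/r)u_1=D_tu_2-imu_2 .
\]
Integrating $\pa_r|u_1|^2=2\ka|u_1|^2/r+2\Re(\overline{u_1}g)$ from infinity, we get $k_0\int|u_1|^2/r\le\sqrt Q\|g\|$. Therefore
\[
\frac{|\ka-S-\frac12|}r\le\int\frac{|u|^2}s\,ds\le\sqrt Q\Big(\frac{\|g\|}{k_0}+\Big\|\frac{u_2}r\Big\|\Big).
\]
This bounds $\|(\pa_r-(S+\frac12)/r)u_1\|$ by $C(1+\E)^{1/2}$. Up to a factor $\sqrt{2\pi}$, that norm equals $\|(\pa_1+i\pa_2)\psi_1\|_{L^2}=\|\nabla\psi_1\|_{L^2}$.
\end{proof}

\begin{prop}\label{virial}
There are $B_0,B_1,\Lambda,C_1$, depending only on $k_0$ and $k_1$, such that for $0\le t_1\le t_2<T$,
\begin{equation}\label{vir}
\begin{aligned}
\E(t_2)+\int_{t_1}^{t_2}\!\!\int\vA_+\frac Yr\le\E(t_1)&+C_1\int_{t_1}^{t_2}\!\!\int\vA_+\big(|v_-|^2-3f_-^2\big)Y\\
&+Cm^2\int_{t_1}^{t_2}(1+\E).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Since $\psi_2$ has vorticity $S+1\geq1$, we have $\|\pa_ru_2\|+\|u_2/r\|\lesssim\|\psi\|_{H^1}$. Together with Strauss' inequality, this shows that every term in \eqref{vir}, except the integral on the left, is continuous under convergence in $C([0,t_2];H^1)$. By Lemma \ref{LWP} and Fatou's lemma, we may assume that $\psi_0$ belongs to every $H^j$. Then $u_2=O(r^{3/2})$ and $D_\pm u_2=O(r^{1/2})$ at the origin, so no boundary terms arise below.

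Put $y=|u_2|^2/r^2$, which is comparable to $Y$ by \eqref{range}. Claim \ref{Cl} gives
\[
\pa_\mp X_\pm+\pa_\pm Y=\mp\frac2rY+(2\ka+1)(\pa_\pm\ka)y-2\Re\Big[\Big(m^2+\frac{2c}r\overline{v_\pm}v_\mp\Big)u_2\,\overline{D_\pm u_2}\Big].
\]
We have $|\pa_\pm\ka|=2|v_\mp|^2$ and $4|v_+v_-|\sqrt{yX_\pm}\le|v_\pm|^2X_\pm+4|v_\mp|^2y$. Thus, with $\mathcal R=m^2(|u_2|^2+X_++X_-)$,
\[
\pa_\mp X_\pm+\pa_\pm Y\le\mp\frac2rY+|v_\pm|^2X_\pm+C|v_\mp|^2Y+\mathcal R .
\]
In the next displays $C$ depends only on $k_0$ and $k_1$. By \eqref{null}, the weights satisfy
\[
\pa_\mp\vA_\pm=-2|v_\pm|^2\vA_\pm,\qquad
\pa_+\vA_+=2(|v_-|^2-\Lambda f_-^2)\vA_+,\qquad
\pa_-\vA_-=2|v_+|^2\vA_- .
\]
Consequently,
\begin{align}
\pa_-(\vA_+X_+)+\pa_+(\vA_+Y)&\le\vA_+\Big[-\frac2rY-|v_+|^2X_++(C|v_-|^2-2\Lambda f_-^2)Y+\mathcal R\Big],\label{i1}\\
\pa_+(\vA_-X_-)+\pa_-(\vA_-Y)&\le\vA_-\Big[\frac2rY+C|v_+|^2Y+\mathcal R\Big].\label{i2}
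\end{align}
The term $|v_+|^2Y$ in \eqref{i2} is not small. The last part of \eqref{E} is designed to absorb it. With $b=\ka/r-im$,
\begin{equation}\label{i3}
\begin{aligned}
\pa_+\frac{|v_+|^2|u_2|^2}r&=-|v_+|^2y+\frac2r|v_+|^2\Re(\overline{u_2}D_+u_2)+\frac2r|u_2|^2\Re(b\,\overline{v_+}v_-)\\
&\le-\frac12|v_+|^2y+4|v_+|^2X_++4|v_-|^2\big(Y+m^2|u_2|^2\big).
\end{aligned}
\end{equation}
Choose $B_0$ so that $C\vA_-Y\le\frac12B_0y$. Then choose $B_1$ so that $\vA_+\ge\max(2\vA_-,4B_0)$ for every $\Lambda>0$. The sum of \eqref{i1}, \eqref{i2} and $B_0$ times \eqref{i3} is at most
\[
\vA_+\Big[-\frac Yr+(C_1|v_-|^2-2\Lambda f_-^2)Y+2\mathcal R+m^2|v_-|^2|u_2|^2\Big],
\]
where $C_1$ does not depend on $\Lambda$. Take $2\Lambda=3C_1$ and integrate. The last term is handled by $\int|v_-|^2|u_2|^2\le Q\|u_2\|_{L^\infty}^2\le C(1+\E)$.
\end{proof}

\begin{cor}\label{crit}
Let $\ep_0=(6C_1)^{-1/2}$. Suppose that $N\le\ep_0$ on $[t_1,T)\times(0,r_0)$ for some $t_1<T$ and $r_0>0$, where $r_0=\infty$ if $T=\infty$. Then
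\[
\sup_{0\le t<T}\|\psi(t)\|_{H^1}<\infty,\qquad\int_0^T\!\!\int\frac{|u_2|^2}{r^3}\,dr\,dt<\infty .
\]
\end{cor}

\begin{proof}
By \eqref{vir}, $Y/r$ is integrable on $[0,t]\times(0,\infty)$ for every $t<T$. By \eqref{pt}, $|v_-|^2-3f_-^2\le3N^2/r+3\mu^2$. For $r<r_0$ we have $3C_1N^2\le\frac12$, and for $r\geq r_0$ we have $N\le C_0$. Hence, for $t_1\le t<T$,
\[
\E(t)+\frac12\int_{t_1}^t\!\int\vA_+\frac Yr\le\E(t_1)+C\big(r_0^{-1}+\mu^2+m^2\big)\int_{t_1}^t(1+\E).
\]
The last term vanishes if $T=\infty$. If $T<\infty$, we apply Gronwall's lemma. In both cases Lemma \ref{coer} completes the proof.
\end{proof}

\section{Bounds in the self-similar region}\label{S3}

Let $\tau(t)=T-t$ if $T<\infty$, and $\tau(t)=t$ if $T=\infty$. Put $d(t,r)=\tau(t)-r$, and call $\{d>0\}$ \emph{the cone}. A sequence $(t_n,r_n)$ is \emph{terminal} if $t_n\to T$ and, when $T<\infty$, also $r_n\to0$.

\begin{prop}\label{wedge}
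If $(t_n,r_n)$ is terminal and $r_n\geq\theta\tau(t_n)$ for some $\theta>0$, then $N(t_n,r_n)\to0$.
\end{prop}

\begin{proof}
All sequences in this proof are of this kind. Note that $r_n\to0$ if $T<\infty$, and $r_n\to\infty$ if $T=\infty$.

\emph{Step 1: outside the cone.} We claim that the part of the ray in $\{d\le0\}$ contributes $o(1)$ to $\sqrt{r_n}Z_-(t_n,r_n)$, and, if $T<\infty$, also to $\sqrt{r_n}Z_+(t_n,r_n)$.

Let $T<\infty$. The function $c\ka(t,T-t)$ decreases to a limit $\ell$ as $t\to T$. If $r\geq T-t$ and $t_0\le t$, monotonicity gives
\[
\ell\le c\ka(t,T-t)\le c\ka(t,r)\le c\ka(t_0,r+t-t_0).
\]
Let $(t,r)\to(T,0)$ and then $t_0\to T$. This shows that $c\ka\to\ell$ as $(t,r)\to(T,0)$ outside the cone. Given $\eta>0$, there is therefore $\delta>0$ such that, for large $n$, $\ka$ varies by at most $\eta$ on the part of the ray with $d\le0$ and radius at most $\delta$. By Lemma \ref{rays}, the whole part in $\{d\le0\}$ contributes at most $k_1\sqrt\eta+k_1\sqrt{Qr_n/\delta}$.

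Let $T=\infty$, and fix $L>0$. In the region $r-t\geq L$ we have $c\ka(t,r)\geq c\ka(0,L)$, so $\ka$ varies there by at most $\eta_L=\int_L^\infty|u(0,s)|^2ds$. This region contributes at most $k_1\sqrt{\eta_L}$. The ray crosses the strip $0\le r-t\le L$ in a parameter interval of length at most $L/2$. By \eqref{flux}, the strip contributes at most $k_1\sqrt{LQ/r_n}$. Let $n\to\infty$ and then $L\to\infty$.

This proves the claim. It also proves the proposition for points with $d\le0$, because the ray defining $Z_-$ then stays outside the cone.

\emph{Step 2: radiation and mass terms.} For $f\in L^2(\R)$,
\[
\sup_{\xi\in\R}\sqrt r\int_0^\infty\frac{|f(\xi\pm2s)|}{r+s}ds\to0\qquad\text{as }r\to0\text{ or }r\to\infty .
\]
This is clear for $f\in L^1\cap L^\infty$. The general case follows by density, since the expression is at most $\|f\|_{L^2}$. If $T<\infty$, we also have $\mu\sqrt r\int_0^T(r+s)^{-1}ds\to0$ as $r\to0$. So, when we insert \eqref{pt} into the definition of $\sqrt{r_n}Z_\pm(t_n,r_n)$, only the term $Z_\mp$ contributes in the limit.

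\emph{Step 3: inside the cone.} Of the two rays issued from a point of the cone, one leaves the cone at $s=d/2$, and $d$ decreases along it at rate $2$. Along the other, $d$ is constant. Denote the corresponding functions by $Z_{\rm s}$ and $Z_{\rm l}$. Thus $(Z_{\rm s},Z_{\rm l})=(Z_+,Z_-)$ if $T<\infty$, and $(Z_{\rm s},Z_{\rm l})=(Z_-,Z_+)$ if $T=\infty$.

For $x>0$, let $\Theta_{\rm s}(x)$ be the supremum of $\limsup\sqrt{r_n}Z_{\rm s}(t_n,r_n)$ over all terminal sequences with $0<d(t_n,r_n)\le xr_n$. Define $\Theta_{\rm l}(x)$ in the same way. Both functions are nondecreasing and at most $C_0$.

Parametrize the rays from $(t_n,r_n)$ by $s=r_n\sigma$. For fixed $\sigma$, the resulting points that lie in the cone again form a terminal sequence. They satisfy $d\le(x-2\sigma)r$ on the first ray and $d\le xr$ on the second. Steps 1 and 2 and the reverse Fatou lemma, with dominating function $k_1C_0(1+\sigma)^{-3/2}$, give
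\[
\Theta_{\rm s}(x)\le k_1\int_0^{x/2}\Theta_{\rm l}(x-2\sigma)\,d\sigma,\qquad
\Theta_{\rm l}(x)\le k_1\int_0^\infty\frac{\Theta_{\rm s}(x)}{(1+\sigma)^{3/2}}\,d\sigma=2k_1\Theta_{\rm s}(x).
\]
By Gronwall's lemma, $\Theta_{\rm s}=\Theta_{\rm l}=0$. Taking $x=1/\theta$ completes the proof.
\end{proof}

\section{Nonradiative solutions: a Liouville theorem}\label{S4}

In this section $(v,\ka,V)$ denotes a different solution, defined for all times. The bound $|v|\lesssim r^{-1/2}$ below expresses the absence of radiation.

\begin{prop}\label{Liou}
There is $\ep_1>0$, depending only on $k_1$, with the following property. Let $(v,\ka,V)$ solve \eqref{null} with $m=0$ in the sense of distributions on $\R\times(0,\infty)$. Assume that \eqref{range} holds, that $\sqrt r|v|$ is bounded, and that $\sqrt r|v_-|\le\ep_1$ for $r>2$. Then $v=0$.
\end{prop}

\begin{proof}
Write $[g]_\alpha$ for the essential supremum of $r^\alpha|g|$ over $\R\times(2,\infty)$. For $v$ and its derivatives, take the maximum over the two components. We repeatedly use the following fact. If $\pa_\pm w=G$ and $w\to0$ as $r\to\infty$, uniformly in $t$, then
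\[
|w(t,r)|\le\int_0^\infty|G(t\pm s,r+s)|\,ds\quad\text{a.e.}
\]
In particular, $[w]_\alpha\le[G]_{\alpha+1}/\alpha$ for $\alpha>0$. Applying this to $|v_+|$, we get $[v]_{1/2}\le\ep:=(1+2k_1)\ep_1$. Also,
\begin{equation}\label{Vf}
V=-2c\int_r^\infty\Im(\overline{v_+}v_-)\frac{ds}s,\qquad[V]_1\le2\ep^2 .
\end{equation}

\emph{Step 1: regularity in time.} We show by induction that $[\pa_t^jv]_{j+1/2}<\infty$ for all $j$. Assume this up to order $j$. The identity $\pa_t\ka=c(|v_-|^2-|v_+|^2)$ and \eqref{Vf} give
\[
[\pa_t^i\ka]_i<\infty\quad(i\le j+1),\qquad[\pa_t^iV]_{i+1}<\infty\quad(i\le j).
\]
By \eqref{null}, the function
\[
P_\pm:=\pa_\mp\Big(\frac\ka rv_\mp\Big)=\mp\frac{2c}r|v_\pm|^2v_\mp\pm\frac\ka{r^2}v_\mp\mp\frac{\ka^2}{r^2}v_\pm-\frac{i\ka V}rv_\mp
\]
contains no derivatives, so $[\pa_t^jP_\pm]_{j+5/2}<\infty$. Differentiate the first equation of \eqref{null} in $t$ and use $2\pa_t=\pa_++\pa_-$. This gives
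\[
\pa_\pm\Big(\pa_tv_\pm\mp\frac\ka{2r}v_\mp\Big)=\pm\frac12P_\pm-i\pa_t(Vv_\pm).
\]
Apply $\pa_t^j$ and average over $[t,t+h]$. The averaging turns $\pa_t$ into the difference quotient $\delta_h$. Let $g(r)$ be the essential supremum of $|\delta_h\pa_t^jv|$ over $\R\times(r,\infty)$. For fixed $h$ we know that $g=O(r^{-1/2})$.

Below, $C$ is an absolute constant and $C_j$ is independent of $h$. By the Leibniz rule, \eqref{Vf} and the induction hypothesis,
\[
|\delta_h\pa_t^jV|\le C_jr^{-j-2}+C\ep r^{-1/2}g(r),\qquad
|\delta_h\pa_t^j(Vv)|\le C_jr^{-j-5/2}+C\ep^2\frac{g(r)}r .
\]
Integrating along rays, we obtain
\[
g(r)\le C_jr^{-j-3/2}+C\ep^2\int_r^\infty g(s)\frac{ds}s,\qquad r\geq2 .
\]
If $C\ep^2\le1/4$, the integral operator maps $r^{-\alpha}$ to at most $\frac12r^{-\alpha}$ for every $\alpha\geq\frac12$. Iteration gives $g\le2C_jr^{-j-3/2}$. Letting $h\to0$ closes the induction.

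\emph{Step 2: the solution is static for $r>2$.} Fix an integer $M\geq\max(1,2k_1)$, and let $W=[\pa_t^Mv]_{M+1/2}<\infty$. The Landau--Kolmogorov inequality \cite{Ko} in the variable $t$ gives
\[
[\pa_t^jv]_{j+1/2}\le C_M\,\ep^{1-j/M}W^{j/M},\qquad0\le j\le M .
\]
For $j\geq1$, Step 1 shows that $\pa_t^j\ka\to0$ as $r\to\infty$, so $\pa_t^j\ka=-c\int_r^\infty\pa_t^j|v|^2ds$. With \eqref{Vf}, this yields
\[
[\pa_t^j\ka]_j\le C_M\ep^{2-j/M}W^{j/M},\qquad[\pa_t^jV]_{j+1}\le C_M\ep^{2-j/M}W^{j/M},
\]
for $1\le j\le M$ and $0\le j\le M$ respectively. Differentiating \eqref{null} $M$ times, we find
\[
\pa_\pm\pa_t^Mv_\pm=\pm\frac\ka r\pa_t^Mv_\mp+G_\pm,\qquad[G_\pm]_{M+3/2}\le C_M\ep^2W .
\]
Integration along rays gives
\[
W\le\frac{k_1+C_M\ep^2}{M+\frac12}\,W .
\]
For small $\ep$ this forces $W=0$. So for $r>2$, $v$ is a bounded polynomial in $t$, and hence independent of $t$. By the formulas above, so are $\ka$ and $V$.

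\emph{Step 3: the solution is static everywhere.} Let $e$ be the difference between $(v,\ka,V)$ and one of its time translates. Suppose that $e=0$ for $r>R$, where $R>0$. Integrate the equations for $v_\pm$ along rays, and those for $\pa_r\ka$ and $\pa_rV$ in $r$. For $\delta<R/2$ we obtain
\[
\|e\|_{L^\infty(r>R-\delta)}\le C_R\,\delta\,\|e\|_{L^\infty(r>R-\delta)} .
\]
Thus $e=0$ for $r>R-\delta$ if $\delta$ is small. The infimum of such $R$ is therefore zero.

\emph{Step 4: static solutions vanish.} In terms of $u$, the system now reads
\[
u_1'=\frac\ka ru_1+iVu_2,\quad u_2'=-\frac\ka ru_2+iVu_1,\quad V'=\frac{2c}r\Im(\overline{u_1}u_2),\quad\ka'=c|u|^2 .
\]
Since $\ka>0$, we have $|u_1(r)|\le\int_r^\infty|V||u_2|$. Also $[V]_1\le C\ep[u_1]_{1/2}$. Hence $[u_1]_{1/2}\le C\ep^2[u_1]_{1/2}$, and $u_1=V=0$ for $r>2$. The pair $(u_1,V)$ solves a homogeneous linear system, so it vanishes for all $r>0$.

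Let $\nu=r|u_2|^2$, and let a dot denote the derivative with respect to $\log r$. Then
\[
\dot\nu=(1-2\ka)\nu,\qquad\dot\ka=c\nu .
\]
Since $\ka$ is bounded, $\nu$ is integrable over $\log r\in\R$. Suppose that $\nu$ is not identically zero, so that it is positive. If $c=1$, then $\ka\geq\frac12$ and $\nu$ is nonincreasing. If $c=-1$, the second derivative of $\log\nu$ is $2\nu>0$, so $\log\nu$ is convex. In neither case is $\nu$ integrable. Hence $u_2=0$.
\end{proof}

\section{End of proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

We return to the solution fixed in Section \ref{S2}.

\begin{prop}\label{small}
$N(t_n,r_n)\to0$ along every terminal sequence.
\end{prop}

\begin{proof}
Suppose instead that $N\geq\ep$ along some terminal sequence, with $0<\ep\le\ep_1$.

\emph{Step 1: the outermost scale.} If $T=\infty$, let $r_0=\infty$. If $T<\infty$, use Proposition \ref{wedge} to choose $r_0>0$ such that $N<\ep$ whenever $\tau(t)\le r\le r_0$. Let
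\[
\Sigma=\{(t,r):r\le r_0,\ N(t,r)\geq\ep\}.
\]
This set contains points with $t$ arbitrarily close to $T$. By Proposition \ref{wedge}, $r/\tau(t)\to0$ on $\Sigma$ as $t\to T$.

We can therefore find times $s_n\to T$ of points of $\Sigma$ with the following property. If $I_n=\{|t-s_n|\le\tau(s_n)/2\}$, then $r\le\tau(s_n)/(4n)$ for all $(t,r)\in\Sigma$ with $t\in I_n$. Among these points, let $(t_n,r_n)$ maximize $r-|t-s_n|/n$. The maximum is positive, and it is attained because $N$ is continuous. Hence $|t_n-s_n|\le nr_n\le\tau(s_n)/4$, so that $[t_n-nr_n,t_n+nr_n]\subset I_n$. By maximality,
\begin{equation}\label{sel}
N(t_n,r_n)\geq\ep,\qquad N(t,r)<\ep\quad\text{if }|t-t_n|\le nr_n\text{ and }2r_n<r\le r_0 .
\end{equation}

For $|t|\le n$, define
\[
(v^n,\ka^n,V^n)(t,r)=(\sqrt{r_n}\,v,\ \ka,\ r_nV)(t_n+r_nt,r_nr).
\]
These functions satisfy \eqref{range}, and they solve \eqref{null} with mass $m_n=r_nm\to0$. Let $f_\pm^n(\xi)=\sqrt{r_n}(f_\pm(t_n+r_n\xi)+\mu)$. For fixed $L$, the intervals $t_n+r_n[-L,L]$ shrink to a point if $T<\infty$, and escape to infinity if $T=\infty$. Hence $f_\pm^n\to0$ in $L^2_{loc}(\R)$. By \eqref{pt} and \eqref{sel},
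\begin{equation}\label{bn}
|v^n_\pm|\le f^n_\pm(t\mp r)+\frac{C_0}{\sqrt r},\qquad
|v^n_-|\le f_-^n(t+r)+\frac\ep{\sqrt r}\quad\text{for }2<r\le\frac{r_0}{r_n}.
\end{equation}
Note that $r_0/r_n\to\infty$.

\emph{Step 2: compactness.} We work locally in $\R\times(0,\infty)$. The sequences $v^n$ and $\pa_\pm v^n_\pm$ are bounded in $L^2_{loc}$. Since $f_+^n$ and $f_-^n$ in \eqref{bn} depend on independent variables, $\overline{v^n_+}v^n_-$ and $\pa_rV^n$ are bounded in $L^2_{loc}$ too. The sequence $\ka^n$ is bounded in $W^{1,1}_{loc}$. Along a subsequence,
\[
v^n\rightharpoonup v^*\text{ in }L^2_{loc},\qquad V^n\overset{*}{\rightharpoonup}V^*\text{ in }L^\infty_{loc},\qquad\ka^n\to\ka^*\text{ a.e.}
\]

We use the div--curl lemma \cite{Mu} in the following form. Let $a_n\rightharpoonup a$ and $b_n\rightharpoonup b$ in $L^2_{loc}$. If $L_1a_n$ and $L_2b_n$ are bounded in $L^2_{loc}$ for two independent constant vector fields $L_1,L_2$, then $a_nb_n\to ab$ in distributions. With the pairs $(\pa_+,\pa_-)$ and $(\pa_r,\pa_\pm)$, it gives
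\[
\overline{v_+^n}v_-^n\rightharpoonup\overline{v^*_+}v^*_-,\qquad V^nv^n_\pm\rightharpoonup V^*v^*_\pm\qquad\text{in }L^2_{loc}.
\]
So the limit satisfies the first and third equations in \eqref{null} with $m=0$. Moreover, in distributions,
\[
\pa_\pm|v^n_\pm|^2=2\Re\Big[\Big(\pm\frac{\ka^n}r-im_n\Big)\overline{v^n_\pm}v^n_\mp\Big]\longrightarrow\pm\frac{2\ka^*}r\Re(\overline{v^*_+}v^*_-)=\pa_\pm|v^*_\pm|^2 .
\]
Let $\omega_\pm$ be a weak limit of $|v^n_\pm|^2-|v^*_\pm|^2$ in the sense of measures. Then $\pa_\pm\omega_\pm=0$, and $0\le\omega_\pm\le C_0^2/r$ by \eqref{bn}. Since $r\to\infty$ along every ray, $\omega_\pm=0$. Thus $v^n\to v^*$ strongly in $L^2_{loc}$, and the equations for $\ka$ pass to the limit as well.

\emph{Step 3: contradiction.} By \eqref{bn}, the limit satisfies the hypotheses of Proposition \ref{Liou}. Hence $v^*=0$ and $\ka^*$ is constant.

The convergence $\ka^n\to\ka^*$ then holds at every point. Indeed, by monotonicity, the value of $c\ka^n$ at a given point lies between its values at any two points that are spacelike separated from it, one on each side. We can choose these two among the points of convergence.

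For fixed $R>1$, \eqref{flux} now shows that $\int_0^R|v^n_+(-s,1+s)|^2ds\to0$. Splitting the integral that defines $N$ at $s=R$, we obtain
\[
\ep\le N(t_n,r_n)=k_1\int_0^{t_n/r_n}\frac{|v_+^n(-s,1+s)|}{1+s}\,ds\le o(1)+k_1\sqrt{Q/R}.
\]
This is impossible for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $T<\infty$. By Proposition \ref{small}, $N\le\ep_0$ in a neighborhood of $(T,0)$. By Corollary \ref{crit}, the $H^1$ norm stays bounded on $[0,T)$, which contradicts Lemma \ref{LWP}. The same lemma gives uniqueness and the persistence of regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $T=\infty$ and $m=0$. Proposition \ref{small} says that $\sup_rN(t,r)\to0$ as $t\to\infty$. Corollary \ref{crit} gives the first two assertions. In particular, $u$ is bounded, and $\|D_tu_2\|$ is bounded by \eqref{rad}.

The function $t\mapsto\int_0^R|u_2|^2dr$ is therefore integrable and Lipschitz, so it tends to zero. By \eqref{pt}, $v_-(t)\to0$ in $L^2(\delta,R)$ for every $\delta>0$. Since $u_1=\sqrt2v_--u_2$ and $u$ is bounded, $u(t)\to0$ in $L^2(0,R)$. This is the local decay of $\psi$.

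Let $2<p<\infty$. Interpolation with the uniform $L^{2p}$ bound shows that $\psi(t)\to0$ in $L^p(B(0,R))$. Outside this ball $|\psi|\le C|x|^{-1/2}$, so $\int_{|x|>R}|\psi|^p\le CR^{1-p/2}$ uniformly in time. Letting $R\to\infty$ completes the proof.
\end{proof}

\appendix

\section{Derivation of \eqref{rad} and proof of Claim \ref{Cl}}\label{app}

For equivariant $\psi$, the potential \eqref{gauge} has the form $V\,dt+a\,d\theta$. Here $V$ and $a$ are radial, $V$ vanishes at infinity, and $a$ vanishes at the origin. The first equation in \eqref{CSD} reads
\[
D_0\psi_1=-(D_1-iD_2)\psi_2-im\psi_1,\qquad D_0\psi_2=-(D_1+iD_2)\psi_1+im\psi_2 ,
\]
where $D_1\pm iD_2=e^{\pm i\theta}\big(\pa_r\pm\frac ir(\pa_\theta+ia)\big)$. Inserting \eqref{ansatz} gives the first line of \eqref{rad}, with $\ka=S+\frac12+a$.

The current satisfies $J^0=|u|^2/r$ and $J^1+iJ^2=-2e^{i\theta}\overline{u_1}u_2/r$. The field equations thus become
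\begin{equation}\label{field}
\pa_r\ka=c|u|^2,\qquad\pa_t\ka=2c\Re(\overline{u_1}u_2),\qquad\pa_rV=\frac{2c}r\Im(\overline{u_1}u_2).
\end{equation}
This gives the second line of \eqref{rad}.

\begin{proof}[Proof of Claim \ref{Cl}]
We have $[D_t,\pa_r]=-i\pa_rV$. Apply $D_t$ to the equation for $u_2$ and use \eqref{rad} again:
\[
D_t^2u_2=\Big(\pa_r-\frac\ka r\Big)\Big(\pa_r+\frac\ka r\Big)u_2-m^2u_2-\Big(\frac{\pa_t\ka}r+i\pa_rV\Big)u_1 .
\]
By \eqref{field}, the last term equals $-\frac{2c}r|u_1|^2u_2$, and
\[
\Big(\pa_r-\frac\ka r\Big)\Big(\pa_r+\frac\ka r\Big)=\pa_r^2-\frac{\ka(\ka+1)}{r^2}+\frac{c|u|^2}r .
\]
Hence
\[
(D_t^2-\pa_r^2)u_2+\frac{\ka(\ka+1)}{r^2}u_2=-\Big(m^2+\frac cr\big(|u_1|^2-|u_2|^2\big)\Big)u_2 .
\]
The claim follows from $D_\mp D_\pm=D_t^2-\pa_r^2\mp i\pa_rV$ and $2\overline{v_\pm}v_\mp=|u_1|^2-|u_2|^2\pm2i\Im(\overline{u_1}u_2)$.
\end{proof}

\end{document}
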